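# Large non-trivial d-wise intersecting families when n is linear in k

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang and Feng classified the large non-trivial $d$-wise intersecting families of $k$-subsets of $[n]$ when $n$ is superexponential in $k$. We prove their theorem for $n$ linear in $k$, with an absolute constant. For $k\ge d+7$ and every $n\ge 4k-3d+3$, we determine exactly the largest size of a family not covered by their list. For such $k$ and $d\ge13$, we show that the resulting ranking of the largest families starts at $n=k+(k-d)\sqrt{d-1}+O(d)$. We also determine the maximum size of a non-trivial $d$-wise intersecting family for all $k>d\ge3$ and $n\ge 2k-d+2$.

## 1. Introduction

A family $\mathcal F\subseteq\binom{[n]}k$ is *$r$-wise $s$-intersecting* if any $r$ members, not necessarily distinct, have at least $s$ common points. We omit $r$ if $r=2$, and $s$ if $s=1$. The family is *non-trivial* if no point lies in all its members. A $d$-wise intersecting family is *maximal* if no $k$-set can be added to it without destroying that property.

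Throughout, $k>d\ge3$ and
$$t=d-1,\qquad m=k-t,\qquad N=n-t,\qquad y=N-m-1=n-k-1 .$$
We write $A+a$ for $A\cup\{a\}$ and $A-a$ for $A\setminus\{a\}$.

### 1.1 The families

Let $X=[t]$ and $Y=[n]\setminus X$. Given non-empty families $\mathcal G_1,\dots,\mathcal G_t\subseteq\binom Y{m+1}$, put
$$\mathcal I=\{A_1\cap\dots\cap A_t: A_i\in\mathcal G_i\}.$$
The family *generated* by the $\mathcal G_i$ consists of the sets $(X-i)\cup A$ with $A\in\mathcal G_i$, together with the sets $X\cup B$ where $B\in\binom Ym$ meets every member of $\mathcal I$. We use the following generated families.

- $\mathcal H_l$, for $2\le l\le m+1$. Each $\mathcal G_i$ consists of all $(m+1)$-sets containing one fixed $l$-set. Thus
$$|\mathcal H_l|=\binom Nm-\binom{N-l}m+t\binom{N-l}{y}.$$
The family $\mathcal H_2$ consists of the $k$-sets missing at most one point of a fixed $(d+1)$-set.
- $\mathcal J_j$, for $j=2,3$. Fix $W\subseteq M\subseteq Y$ with $|W|=j$ and $|M|=m+1$. Let $\mathcal G_1$ consist of all $(m+1)$-sets containing $M-w$ for some $w\in W$, and let $\mathcal G_2=\dots=\mathcal G_t=\{M\}$. Thus
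$$|\mathcal J_j|=\binom Nm-\binom ym-j\binom y{m-1}+jy+t .$$
- $\mathcal S_0,\dots,\mathcal S_3$, for $d=3$ only. Fix an $(m-1)$-set $C\subseteq Y$ and let $\mathcal G_i=\{C\cup\varepsilon:\varepsilon\in E_i\}$, where $E_1,E_2$ are graphs on $Y\setminus C$. The graph $E_2$ is, respectively, a triangle, a path with two edges, two disjoint edges, or a path with three edges. The graph $E_1$ consists of all edges meeting every edge of $E_2$.

Call a family *listed* if it is contained in an isomorphic copy of one of
$$\mathcal H_2,\quad \mathcal H_{m-1},\quad \mathcal H_m,\quad \mathcal H_{m+1},\quad \mathcal J_2,\qquad\text{or, if } d=3,\quad \mathcal S_0,\ \mathcal S_1,\ \mathcal S_2,\ \mathcal S_3 .$$
In [ZF], $\mathcal J_2$ and $\mathcal S_0$ are called $\mathcal G(k,d)$ and $\mathcal S(k,3)$.

### 1.2 Previous results

**Theorem ZF** (Zhang and Feng [ZF]). *Let $k\ge d+2$ and $n>d+2(k-d)^2(k^{k-d}-1)^kk!$. Then every non-trivial $d$-wise intersecting family with more than $(k-d-\frac12)\binom{n-d}{k-d}$ members is listed.*

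They used this to rank the four largest maximal families (six when $d=3$), and asked how the bound on $n$ can be reduced.

A non-trivial $d$-wise intersecting family is $t$-intersecting, so results on $t$-intersecting families apply to it. Cao, Lv and Wang [CLW] classified the largest such families under a cubic condition on $n$. Wen and Lv [WL2] classified those of size at least $\binom Nm-\binom{N-m}m$ for $m\ge4$ and $n\ge t+6\max\{(t+2)^2,km\}$. This reaches $\mathcal H_m$, but not $\mathcal J_2$. In [WL1] they proved a stability theorem for $t$-intersecting families of size at least $|\mathcal H_l|$, when $n\ge7(m+1)k^2$.

For the largest family, Hilton and Milner [HM] conjectured the bound $\max\{|\mathcal H_2|,|\mathcal H_{m+1}|\}$ for large $n$, and O'Neill and Verstraëte [OV] proved it. Balogh and Linz [BL] proved it for $n>(1+\frac d2)(k-d+2)$, and showed that it can fail for some $n>\frac{dk}{d-1}$. Tokushige [T] proved it for $d=3$, $\frac25+\epsilon<\frac kn<\frac12-\epsilon$ and $n>n_0(\epsilon)$. Frankl and Wang [FW] proved it in a certain range of parameters with $n$ close to $2k$.

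### 1.3 New results

The condition $n\ge4k-3d+3$ below is the same as $N\ge4m$.

**Theorem 1.** *Let $k\ge d+7$ and $n\ge4k-3d+3$. If $\mathcal F\subseteq\binom{[n]}k$ is non-trivial, $d$-wise intersecting and not listed, then*
$$|\mathcal F|\le\max\{|\mathcal H_3|,|\mathcal J_3|\}.$$
*Neither $\mathcal H_3$ nor $\mathcal J_3$ is listed, so the bound is always attained. If $|\mathcal F|=|\mathcal J_3|>|\mathcal H_3|$, then $\mathcal F\cong\mathcal J_3$.*

**Corollary 2.** *The conclusion of Theorem ZF holds for $n\ge4k$ if $k\ge d+7$, and for $n\ge2d(k-d+1)^4$ if $k\ge d+2$. In particular, it holds for all $k\ge d+2$ and $n\ge\max\{4k,4802d\}$.*

**Corollary 3.** *Let $k\ge d+7$ and $n\ge4k-3d+3$.*

*(a) Suppose $n\ge k+(k-d+1)\sqrt{d-1}+3d$. Apart from $\mathcal H_2$, the maximal non-trivial $d$-wise intersecting families of size at least $|\mathcal J_3|$ are, up to isomorphism, exactly those in the chain*
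$$|\mathcal H_{m+1}|>|\mathcal H_m|>|\mathcal J_2|>\big[\,|\mathcal S_1|>|\mathcal S_0|>|\mathcal S_2|=|\mathcal S_3|>\,\big]\ |\mathcal H_{m-1}|>|\mathcal J_3| .$$
*The bracketed part occurs only for $d=3$.*

*(b) Suppose $n\le k+(k-d)\sqrt{d-1}$. Then $\mathcal H_3$ is strictly larger than every family in this chain.*

For $d\ge13$ the range in (b) is non-empty for every $k\ge d+7$. The threshold for the conclusion of (a) is then $k+(k-d)\sqrt{d-1}+O(d)$.

The main step is a stability theorem that applies to much smaller families.

**Theorem 4.** *Let $k\ge d+2$, $n\ge4k-3d+3$ and $3\le l\le m$. Let $\mathcal F\subseteq\binom{[n]}k$ be non-trivial, $d$-wise intersecting and not contained in a copy of $\mathcal H_2$. If $|\mathcal F|>\max\{|\mathcal H_3|,|\mathcal H_l|\}$, then there is a $t$-set $X$ such that every member misses at most one point of $X$, more than $\binom Nm-\binom{N-l}m$ members contain $X$, and fewer than $t\binom{N-l}y$ do not.*

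The same tools settle the extremal problem in a range containing all $n\ge2k-1$.

**Theorem 5.** *Let $k>d\ge3$ and $n\ge2k-d+2$. The maximum size of a non-trivial $d$-wise intersecting family in $\binom{[n]}k$ is $\max\{|\mathcal H_2|,|\mathcal H_{m+1}|\}$.*

We do not claim that the conditions $N\ge4m$ and $k\ge d+7$ in Theorem 1 are optimal.

## 2. Preliminaries

Put
$$\lambda=\binom{N-1}{m-1},\quad \mu=\binom{N-2}{m-2},\quad e=\binom{N-2}{m-1},\quad f=\binom{N-3}{m-1},\quad g=\binom{N-3}{m-2},$$
$$\Delta=\binom Nm-\binom{N-3}m,\qquad \kappa=\Delta+g .$$
Then $\lambda=\mu+e$, $e=f+g$ and $\Delta=\lambda+e+f$. Hence
$$\kappa=\lambda+2e=\mu+3e,\qquad |\mathcal H_2|=\kappa+(t-1)e,\qquad |\mathcal H_3|=\kappa+(t-1)g.\tag{1}$$

Two families are *cross-$s$-intersecting* if each member of one meets each member of the other in at least $s$ points. We use five known theorems.

**(T1)** (Erdős–Ko–Rado [EKR], in the exact form of Frankl and Wilson [W].) If $v\ge(s+1)(a-s+1)$, an $s$-intersecting family of $a$-subsets of a $v$-set has at most $\binom{v-s}{a-s}$ members.

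**(T2)** (Ahlswede–Khachatrian [AK].) If $n>(t+1)(m+1)$, a $t$-intersecting family $\mathcal F\subseteq\binom{[n]}k$ with $|\bigcap\mathcal F|<t$ has at most $\max\{|\mathcal H_2|,|\mathcal H_{m+1}|\}$ members.

**(T3)** (Frankl's degree theorem [F1].) If $m\ge2$ and $N\ge2m+2$, an intersecting family of $(m+1)$-subsets of an $(N+1)$-set with maximum degree at most $\Delta$ has at most $\kappa$ members.

**(T4)** (Zhang–Wu [ZW].) If $m\ge2$ and $N\ge4(m-1)$, cross-3-intersecting families $\mathcal A,\mathcal B\subseteq\binom{[N]}{m+1}$ satisfy $|\mathcal A||\mathcal B|\le g^2$.

**(T5)** (Kruskal–Katona in Lovász's form [L], applied to complements.) Let $v\ge a+b$, and let $\mathcal A\subseteq\binom{[v]}a$ and $\mathcal B\subseteq\binom{[v]}b$ be cross-intersecting. If $|\mathcal A|\ge\binom x{v-a}$ for a real $x\ge v-a$, then $|\mathcal B|\le\binom vb-\binom xb$.

We combine (T5) with the following lemma, in the spirit of [F1] and [KZ].

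**Lemma 6.** *Let $c>0$ and $y\ge m$. On any compact subinterval of $[y,\infty)$, the function $\varphi(x)=c\binom xy-\binom xm$ attains its maximum at an endpoint.*

*Proof.* Write $B=\binom xm$ and $\binom xy=PB$, where $P$ is a positive multiple of $\prod_{i=m}^{y-1}(x-i)$. Then $B'>0$ and
$$\varphi'/B'=c\,(P+P'B/B')-1.$$
The functions $P$, $P'$ and $B/B'=\big(\sum_{i=0}^{m-1}\frac1{x-i}\big)^{-1}$ are non-negative and non-decreasing. So $\varphi'$ can change sign only from negative to positive. ∎

As observed in [OV], a non-trivial $d$-wise intersecting family has the property

> **(P)** any $j$ members have at least $d-j+1$ common points, for $2\le j\le d$.

Indeed, otherwise we could add, for each common point, a member missing it.

The *link* of a set $X$ is $\mathcal F(X)=\{F\setminus X:X\subseteq F\in\mathcal F\}$. Its size is the *degree* of $X$. Call a $t$-set $X$ a *kernel* if every member misses at most one point of $X$. For a kernel $X$, put
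$$\mathcal G_0=\mathcal F(X),\qquad \mathcal G_i=\{F\setminus X:F\in\mathcal F,\ i\notin F\}\ \ (i\in X),\qquad D=\binom Nm-|\mathcal G_0| .$$
Finally, let
$$h(x)=\binom Nm-\binom xm+t\binom xy,\qquad\text{so that}\qquad h(N-l)=|\mathcal H_l| .$$

**Lemma 7.** *Let $\mathcal F$ have property (P), and let $N\ge2m+2$.*

*(a) If two members meet in exactly $t$ points, their intersection is a kernel. Hence a $t$-set that is not a kernel has an intersecting link, and every $t$-set of degree greater than $\Delta$ is a kernel.*

*(b) If every $t$-set has degree at most $\Delta$, then every $(t-1)$-set has degree at most $\kappa$.*

*(c) If $X$ is a kernel and some member does not contain $X$, then $D=\binom xm$ for a real $x\ge y$. Moreover, $|\mathcal G_i|\le\binom xy$ for all $i\in X$, and $|\mathcal F|\le h(x)$.*

*Proof.* (a) Any three members share at least $t-1$ points, which gives the first assertion. By (T1), an intersecting link has size at most $\lambda\le\Delta$.

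(b) The link of a $(t-1)$-set is intersecting, so (T3) applies.

(c) Since $\mathcal F$ is $t$-intersecting, $\mathcal G_i$ and $\mathcal G_0$ are cross-intersecting. If $\mathcal G_i\neq\emptyset$, write $|\mathcal G_i|=\binom{x_i}y$ with $x_i\ge y$. Then (T5) gives $D\ge\binom{x_i}m$, so $x\ge x_i$. ∎

## 3. Shifted families and the proof of Theorem 5

A family is *shifted* if it is closed under replacing a point of a member by a smaller point outside that member. The usual shifting operations turn any family into a shifted family of the same size, and they preserve every property "$r$-wise $s$-intersecting" [F2]. In particular they preserve (P), although they need not preserve non-triviality.

We use Frankl's random walk method [F2]. For a fixed $r$, the *walk* of a set $F$ starts at height $0$. At time $j$ it rises by $1$ if $j\in F$, and falls by $r-1$ otherwise. Part (a) of the next lemma is due to Frankl.

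**Lemma 8.** *Let $\mathcal F$ be shifted and $r$-wise $s$-intersecting, where $r\ge2$ and $s\ge1$.*

*(a) For any $F_1,\dots,F_r\in\mathcal F$ there is an $\ell$ with $\sum_i|F_i\cap[\ell]|\ge(r-1)\ell+s$. In particular, the walk of every member reaches height $s$.*

*(b) Suppose the walk of $P\subseteq[\ell]$ stays below $s$ up to and including time $\ell$, when it has height $z$. Then $\{F\setminus[\ell]:F\in\mathcal F,\ F\cap[\ell]=P\}$ is shifted and $r$-wise $(s-z)$-intersecting.*

*Proof.* (a) Take a counterexample with the least total sum of elements, and put $w(\ell)=\sum_i|F_i\cap[\ell]|-(r-1)\ell$. The increments of $w$ are $1$ at common points, $0$ at points missed by exactly one $F_i$, and negative elsewhere. There are at least $s$ common points and $w<s$ throughout. So there are $j<\ell$ with a negative increment at $j$, a positive increment at $\ell$, and zero increments in between.

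Replace $\ell$ by $j$ in one $F_i$ missing $j$. The new function equals $w(\ell)$ on $[j,\ell)$ and is unchanged elsewhere. This gives a smaller counterexample, a contradiction.

(b) Apply (a) to $r$ members with trace $P$. The resulting index $\ell'$ exceeds $\ell$, and
$$\sum_i|F_i\cap(\ell,\ell']|\ge(r-1)(\ell'-\ell)+s-z .$$
So at least $s-z$ points of $(\ell,\ell']$ are common. ∎

**Lemma 9.** *There are constants $\beta_r<\frac12$ $(r\ge3)$ with $\sum_{r\ge3}\beta_r<2$ for which the following holds. Let $b\ge0$ and $v\ge2b+1$, and let $\mathcal R\subseteq\binom{[v+r]}{b+r}$ be shifted and $r$-wise $r$-intersecting. Then at most $\beta_r\binom vb$ members do not contain $[r]$, and $|\mathcal R|\le\binom vb$.*

*Proof.* A *loop* is a finite walk that ends at its first return to height $0$ and never reaches height $r$. A loop with $j$ falls has length $rj$. A walk that reaches height $r$ either begins with $r$ rises or begins with a unique loop. Define
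$$\beta_r=\sum_{\text{loops}}2^{-\text{length}} .$$

Consider the infinite random walk in which rises and falls are independent and equally likely. Let $\alpha$ be the probability that it ever reaches height $1$. It reaches height $r$ with probability $\alpha^r$, and by the standard first-step argument $\alpha$ is the least non-negative root of $2\alpha=1+\alpha^r$. The decomposition above gives $\alpha^r=2^{-r}+\beta_r\alpha^r$. Therefore
$$\beta_r=1-(2\alpha)^{-r}=1-(1+\alpha^r)^{-r}\le r\alpha^r .$$
For $r=3$ we have $2\alpha=\sqrt5-1$, so $\beta_3<0.48$. For $r\ge4$ we have $1+0.55^r<1.1$, so $\alpha<0.55$ and $\beta_r\le r(0.55)^r<0.37$. Also $\sum_{r\ge4}r(0.55)^r<1.07$. This proves the assertions about the constants.

If $b\ge r-1$ and $v\ge2b+1$, then
$$\frac{\binom{v-r}{b-r+1}}{\binom vb}=\frac b{v-1}\cdot\frac{(b-1)(v-b)}{v(v-2)}\cdot\prod_{i=2}^{r-2}\frac{b-i}{v-1-i}\le2^{-r}.\tag{2}$$
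Here the second factor is at most $\frac14$, because $b-1$ and $v-b$ are distinct integers with sum $v-1$. Each other factor is at most $\frac12$. The condition $v\ge2b+1$ is preserved on passing to $(v-r,\,b-r+1)$.

We now use induction on $b$. If $b=0$, then $\mathcal R\subseteq\{[r]\}$. Let $b\ge1$. By Lemma 8(b), the induction hypothesis and (2), the number of members beginning with a given loop of length $rj$ is at most
$$\binom{v-rj}{b-(r-1)j}\le2^{-rj}\binom vb,$$
and there are none if $(r-1)j>b$. By Lemma 8(a), every member not containing $[r]$ begins with a loop. Summing over loops gives the first bound.

If every member contains $[r]$, the second bound is clear. Otherwise no two members meet in exactly $[r]$, because $r\ge3$. By (T1), at most $\binom{v-1}{b-1}\le\frac12\binom vb$ members then contain $[r]$. As $\beta_r<\frac12$, the second bound follows. ∎

Now let $\mathcal F$ be shifted with property (P), and let $N\ge2m+1$. For $3\le r\le d$ put
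$$\mathcal R_r=\{F\setminus[d-r+1]:F\in\mathcal F,\ F\cap[d-r+1]=[d-r]\}.$$
Sorting the members by their first missing point gives
$$|\mathcal F|=|\mathcal F([d-2])|+\sum_{r=3}^d|\mathcal R_r|.\tag{3}$$
Lemma 8(b), with $s=d-r+1$ and $z=d-2r+1$, shows that $\mathcal R_r$ is $r$-wise $r$-intersecting. So Lemma 9 applies to $\mathcal R_r$ with $v=N-2$ and $b=m-1$. Note that $\binom vb=e$.

**Proof of Theorem 5.** Both $\mathcal H_2$ and $\mathcal H_{m+1}$ are non-trivial and $d$-wise intersecting, so only the upper bound is needed. By (T2) we may assume $n\le d(m+1)$, that is, $y\le tm$. Then
$$|\mathcal H_2|-\binom Nm=e\Big(t-\frac ym\Big)\ge0 .$$
Shift $\mathcal F$, keeping property (P). If $|\mathcal F([d-2])|\le\kappa$, then (3), Lemma 9 and (1) give $|\mathcal F|\le\kappa+(t-1)e=|\mathcal H_2|$. When $N=2m+1$ this is always the case by (T1), because then $\kappa=\binom Nm$.

In the remaining case $N\ge2m+2$, and Lemma 7(a,b) gives a kernel $X$ of degree greater than $\Delta$. If every member contains $X$, then $|\mathcal F|\le\binom Nm\le|\mathcal H_2|$. If not, Lemma 7(c) applies with $y\le x<N-3$, and Lemma 6 gives $|\mathcal F|\le\max\{|\mathcal H_{m+1}|,|\mathcal H_3|\}$. Finally, $|\mathcal H_3|\le|\mathcal H_2|$ by (1). ∎

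**Lemma 10.** *Let $N\ge4m$. If $\mathcal F$ has property (P) and is $d$-intersecting, then $|\mathcal F|\le|\mathcal H_3|$.*

*Proof.* We may assume that $\mathcal F$ is shifted. The link of $[d-2]$ is $2$-intersecting, so it has at most $\lambda$ members by (T1).

Apply Lemma 8(b) to the pairwise condition. It shows that $\mathcal R_r$ is $(r+1)$-intersecting. By (T1), at most $g$ members of $\mathcal R_r$ contain the first $r$ points of its ground set. By Lemma 9 there are at most $\beta_re$ others. Now (3) and (1) give
$$|\mathcal F|\le\lambda+(t-1)g+2e=|\mathcal H_3|. \qquad ∎$$

## 4. Finding a kernel of large degree

**Proposition 11.** *Let $m\ge3$ and $N\ge4m$. Suppose that $\mathcal F$ has property (P), is not contained in a copy of $\mathcal H_2$, and satisfies $|\mathcal F|>|\mathcal H_3|$. Then $\mathcal F$ has a kernel of degree greater than $\Delta$.*

*Proof.* Suppose not. By Lemma 7(a), every $t$-set has degree at most $\Delta$. We claim that
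$$\text{for every kernel }X,\text{ at least two indices }i\in X\text{ have }|\mathcal G_i|>g.\tag{4}$$
Otherwise choose $i$ with $|\mathcal G_i|$ largest. By Lemma 7(b),
$$|\mathcal F|=|\mathcal F(X-i)|+\sum_{j\in X-i}|\mathcal G_j|\le\kappa+(t-1)g=|\mathcal H_3|,$$
a contradiction.

**Two kernels.** By Lemmas 10 and 7(a) there is a kernel $X$. By (4) and (T4), there are distinct $i,j\in X$ and sets $A\in\mathcal G_i$, $A'\in\mathcal G_j$ with $|A\cap A'|\le2$. The corresponding members of $\mathcal F$ meet in at least $t$ points. So $|A\cap A'|=2$, and $X'=(X-i-j)\cup(A\cap A')$ is a second kernel.

Let $Z=X\cup X'$, so that $|Z|=t+2$, and let $V=[n]\setminus Z$, so that $|V|=N-2$. For $R\subseteq Z$ put
$$\mathcal L_R=\{F\cap V:F\in\mathcal F,\ Z\setminus F=R\}\subseteq\binom V{m-2+|R|}.$$
Since $X$ and $X'$ are kernels, $\mathcal L_R$ is empty unless $|R|\le1$ or $R$ is an edge of the $4$-cycle joining $X\setminus X'$ to $X'\setminus X$. Let $\Gamma$ be the set of edges $R$ with $\mathcal L_R\ne\emptyset$. It is non-empty, because $\mathcal F$ is not contained in a copy of $\mathcal H_2$.

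We have $|\mathcal L_\emptyset|\le\mu$. By (1), we obtain a contradiction once we prove
$$\sum_{i\in Z}|\mathcal L_i|+\sum_{R\in\Gamma}|\mathcal L_R|\le3e+(t-1)g.\tag{5}$$

We use four facts.

**(i)** If $|R\cup R'|=2+s$ with $s\ge1$, then $\mathcal L_R$ and $\mathcal L_{R'}$ are cross-$s$-intersecting. This holds because $\mathcal F$ is $t$-intersecting.

**(ii)** Call a point $i$ *heavy* if $|\mathcal L_i|>g$, and an edge $R$ *heavy* if $|\mathcal L_R|>f$. The families of two heavy objects (points or edges) are not cross-intersecting. This is (T5) with $v=N-2$ and $x=N-3$.

**(iii)** If the edge $R$ is not heavy and $i\in Z\setminus R$, then $|\mathcal L_i|+|\mathcal L_R|\le e$. This is clear if $\mathcal L_R=\emptyset$. Otherwise write $|\mathcal L_R|=\binom x{y-1}$ with $y-1\le x\le N-3$. By (i) and (T5), $|\mathcal L_i|\le e-\binom x{m-1}$. The ratio $\binom x{y-1}/\binom x{m-1}$ is increasing and equals $1$ at $x=N-3$, which proves the claim.

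**(iv)** If $R\in\Gamma$, at most one heavy point lies outside $R$. Indeed, let $i,j\in Z\setminus R$ be distinct. The set $Z-i-j$ contains $R$, so it is not a kernel. By Lemma 7(a), $\mathcal L_i$ and $\mathcal L_j$ are cross-intersecting, and (ii) applies.

Label the edges of the $4$-cycle as $pq,\ qz,\ zw,\ wp$.

**Case 1: some edge, say $pq$, is heavy.** By (T1), $\mathcal L_{pq}$ contains two disjoint sets. Hence $Z-p-q$ is a kernel and $\mathcal L_{zw}=\emptyset$. By (i) and (ii), the edges $wp$ and $qz$ and all points outside $\{p,q\}$ are not heavy.

Apply (4) to the kernel $Z-p-q$. The two indices can only be $w$ and $z$. Thus
$$g<|\mathcal L_w|+|\mathcal L_{wp}|\le g+f=e.$$
Consider the following families of $m$-subsets of the $(N-1)$-set $V+p$:
$$\mathcal P=\{A+p:A\in\mathcal L_w\}\cup\mathcal L_{wp},\qquad \mathcal Q=\{A+p:A\in\mathcal L_q\}\cup\mathcal L_{pq}.$$
They are cross-intersecting, since the corresponding members of $\mathcal F$ share only $t-1$ points outside $V+p$. We have $|\mathcal P|=\binom xy$ for some $x\in[N-3,N-2]$. By (T5) and Lemma 6,
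$$|\mathcal P|+|\mathcal Q|\le\binom{N-1}m-\binom xm+\binom xy\le2e,$$
because the middle expression equals $2e$ at both endpoints.

By (iii), $|\mathcal L_p|+|\mathcal L_{qz}|\le e$. The $t-1$ points outside $\{p,q,w\}$ contribute at most $g$ each. This proves (5).

**Case 2: no edge is heavy and $|\Gamma|\le3$.** By (iv), some $3$-set $T\subseteq Z$ contains all heavy points. We assign to the edges of $\Gamma$ distinct points of $T$, each lying outside its edge. Hall's condition for this holds: no edge contains $T$, two distinct edges cannot contain the same two points of $T$, and no point lies in three edges.

By (iii), each point of $T$, together with its edge if it has one, contributes at most $e$. The other $t-1$ points contribute at most $g$ each. This proves (5).

**Case 3: no edge is heavy and $|\Gamma|=4$.** By (iv) for $pq$ and $zw$, some $2$-set $T\subseteq Z$ different from both $pq$ and $zw$ contains all heavy points. We can assign one point of $T$ to $pq$ and the other to $zw$, each lying outside its edge. By (iii), these two points and two edges contribute at most $2e$. The other $t$ points contribute at most $tg$. As $e=f+g$, it remains to show that
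$$|\mathcal L_{wp}|+|\mathcal L_{qz}|\le f .$$

Neither $Z-w-p$ nor $Z-q-z$ is a kernel, so both families are intersecting. By (i) they are cross-$2$-intersecting. Let $\mathcal U$ be their union and $\mathcal K$ their intersection. Let $\nabla\mathcal K$ consist of the $(m+1)$-subsets of $V$ containing a member of $\mathcal K$. Since $|V|\ge2m+1$, double counting gives $|\nabla\mathcal K|\ge|\mathcal K|$.

With a new point $\infty$, the family $\{A+\infty:A\in\mathcal U\}\cup\nabla\mathcal K$ is $2$-intersecting and $(m+1)$-uniform on $N-1\ge3m$ points. By (T1),
$$|\mathcal L_{wp}|+|\mathcal L_{qz}|=|\mathcal U|+|\mathcal K|\le|\mathcal U|+|\nabla\mathcal K|\le f .$$
This proves (5) in the last case. ∎

**Proof of Theorem 4.** Take the kernel given by Proposition 11, and the number $x<N-3$ given by Lemma 7(c). If $x\ge N-l$, Lemma 6 gives $|\mathcal F|\le\max\{|\mathcal H_l|,|\mathcal H_3|\}$, contrary to assumption. So $x<N-l$, and Lemma 7(c) gives both bounds. ∎

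## 5. Families with a kernel

In this section $m\ge3$, $N\ge4m$, and $\mathcal F$ is non-trivial and $d$-wise intersecting with kernel $X=[t]$. All of $\mathcal G_1,\dots,\mathcal G_t$ are non-empty, and every member of $\mathcal G_0$ meets every member of $\mathcal I$. Hence $\mathcal F$ is contained in the family generated by $\mathcal G_1,\dots,\mathcal G_t$.

Let $\mathcal M$ be the set of inclusion-minimal members of $\mathcal I$. The *core* is $C=\bigcap\mathcal M$. It is also the set of points common to all members of $\mathcal G_1\cup\dots\cup\mathcal G_t$. We need three observations.

**(O1)** An intersection of sets chosen from $\mathcal G_i$ with distinct indices $i\ge1$ contains a member of $\mathcal M$.

**(O2)** If $|\mathcal M|\ge2$, every member of $\mathcal M$ has size at most $m$. Indeed, an $(m+1)$-set $S\in\mathcal I$ belongs to each of $\mathcal G_1,\dots,\mathcal G_t$. Some $\mathcal G_j$ has a member $A\ne S$, and $S\cap A\in\mathcal I$ because $t\ge2$.

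**(O3)** If $\mathcal M=\{M-w:w\in W\}$, where $W\subseteq M$, $|M|=m+1$ and $|W|=j\in\{2,3\}$, then $\mathcal F$ is contained in a copy of $\mathcal J_j$. Indeed, by (O1) every member of $\mathcal G_1\cup\dots\cup\mathcal G_t$ contains some $M-w$. Every $w\in W$ is missed by some such member. If $A\in\mathcal G_i$ and $A'\in\mathcal G_{i'}$ miss different points of $W$, then $i=i'$ by (O1). It follows that all but one of $\mathcal G_1,\dots,\mathcal G_t$ equal $\{M\}$.

We also use a folklore fact: distinct $a$-sets that pairwise meet in $a-1$ points either share an $(a-1)$-set or lie in one $(a+1)$-set.

The next lemma is a short version of the auxiliary-graph analysis in [ZF].

**Lemma 12.** *If $|C|\ge m-1$, then $\mathcal F$ is listed.*

*Proof.* If $\mathcal M=\{C\}$, then $\mathcal F$ lies in a copy of $\mathcal H_{|C|}$. Otherwise (O2) gives $|C|=m-1$ and $\mathcal M=\{C+w:w\in W\}$ with $|W|\ge2$. If $|W|=2$, apply (O3). So assume $|W|\ge3$.

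Consider the graphs $E_i=\{A\setminus C:A\in\mathcal G_i\}$. Any choice of one edge from each graph has a common vertex. The set $W$ consists of the vertices that occur as the only common vertex of such a choice.

Suppose $t\ge3$. For each $w\in W$, two edges from graphs with different indices meet in exactly $w$. Hence all edges of a third graph $E_{i(w)}$ contain $w$. Every $E_i$ covers $W$, so $E_{i(w)}$ contains $ww'$ for all $w'\in W-w$. As $|W|\ge3$, the indices $i(w)$ are distinct. For distinct $a,b,c\in W$, the edges $ab\in E_{i(a)}$, $bc\in E_{i(b)}$ and $ca\in E_{i(c)}$ have no common vertex, a contradiction.

Thus $t=2$. If neither graph has two disjoint edges, then $E_1\cup E_2$ is intersecting and has no common vertex. It is therefore a triangle with vertex set $W$, and $\mathcal F$ lies in a copy of $\mathcal S_0$.

Otherwise we may assume that $E_1$ has disjoint edges $ab$ and $uv$. Then $E_2\subseteq\{au,av,bu,bv\}$, and $W$ is the set of vertices covered by $E_2$. Enlarge $E_1$ to all edges meeting every edge of $E_2$. This does not change $\mathcal M$. The graph $E_2$ is a two-edge path, two disjoint edges, a three-edge path or a $4$-cycle. The generated family is then a copy of $\mathcal S_1$, $\mathcal S_2$, $\mathcal S_3$ or $\mathcal S_2$, respectively. ∎

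Put
$$b_i=\binom y{m-i},\qquad D_3=b_0+3b_1,\qquad\delta=\binom{y-1}{m-2}.$$
Thus $D_3$ is the value of $D$ for $\mathcal J_3$. Since $y\ge3m-1$,
$$b_0>b_1\ge2b_2,\qquad b_2>\delta.\tag{6}$$

**Lemma 13.** *If $|C|\le m-2$ and $\mathcal F$ is not contained in a copy of $\mathcal J_3$, then $D\ge D_3+\delta$.*

*Proof.* We count $m$-subsets of $Y$ that are disjoint from some member of $\mathcal I$. None of them lies in $\mathcal G_0$.

If some $S\in\mathcal M$ has at most $m-2$ points, then
$$D\ge\binom{y+3}m\ge D_3+3b_2 .\tag{7}$$
Otherwise $|\mathcal M|\ge2$, and by (O2) all members of $\mathcal M$ have size $m-1$ or $m$.

Suppose some $S\in\mathcal M$ has size $m-1$. Take another $S'\in\mathcal M$ and a point $a\in S\setminus S'$. Counting the sets that avoid $S$, and those that contain $a$ and avoid $S'$, gives
$$D\ge\binom{y+2}m+b_1=D_3+b_2 .$$

So assume that $\mathcal M$ is $m$-uniform. If its members pairwise meet in $m-1$ points, then $\mathcal M=\{M-w:w\in W\}$ for an $(m+1)$-set $M$, where $|W|=m+1-|C|\ge3$. By (O3), $|W|\ge4$. Hence $D\ge b_0+4b_1=D_3+b_1$.

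Finally, suppose that $S,S'\in\mathcal M$ and that $R=S\cap S'$ has at most $m-2$ points. Write $S=\bigcap_i A_i$ and $S'=\bigcap_i A_i'$, where $A_i=S+a_i$ and $A_i'=S'+a_i'$ belong to $\mathcal G_i$. For $i\ne j$, the set $A_i\cap A_j'$ lies in $R\cup\{a_i,a_j'\}$ and has at least $m$ points by (O1). Therefore $|R|=m-2$, every $a_i$ lies in $S'\setminus S$, and every $a_i'$ lies in $S\setminus S'$.

The $a_i$ are not all equal, so assume $a_1\ne a_2$. If $t\ge3$, then $A_1\cap A_2\cap A_3'=R+a_3'$ has only $m-1$ points, contrary to (O1). So $t=2$, and also $a_1'\ne a_2'$.

Now $\mathcal I$ contains $R\cup\varepsilon$ for each edge $\varepsilon$ of the $4$-cycle $a_1a_2a_1'a_2'$. Count the $m$-sets that avoid $R$ and meet the vertex set of this cycle in nothing, in one vertex, or in an edge. This gives
$$D\ge\binom{y-1}m+4\binom{y-1}{m-1}+4\binom{y-1}{m-2}=D_3+\delta. \qquad ∎$$

## 6. Proofs of Theorem 1 and its corollaries

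Until the last part of the proof of Corollary 2, let $m\ge8$ and $N\ge4m$. Then $y\ge23$. Direct counting gives the following table, in which $D'=\binom{y+2}m=b_0+2b_1+b_2$. The size of a family is $\binom Nm-D$ plus the last entry in its row.

| Family | Size of core | $D$ | Members not containing $X$ |
|---|---|---|---|
| $\mathcal H_{m+1}$ | $m+1$ | $b_0$ | $t$ |
| $\mathcal H_m$ | $m$ | $b_0+b_1$ | $t(y+1)$ |
| $\mathcal J_2$ | $m-1$ | $b_0+2b_1$ | $2y+t$ |
| $\mathcal S_1$ | $m-1$ | $D'-\binom{y-1}{m-3}$ | $y+4$ |
| $\mathcal S_0$ | $m-1$ | $D'-\binom{y-1}{m-3}$ | $6$ |
| $\mathcal S_2,\ \mathcal S_3$ | $m-1$ | $D'-\binom{y-2}{m-4}$ | $6$ |
| $\mathcal H_{m-1}$ | $m-1$ | $D'$ | $t\binom{y+2}2$ |
| $\mathcal J_3$ | $m-2$ | $b_0+3b_1$ | $3y+t$ |

**Lemma 14.** *The families in the table, together with $\mathcal H_2$ and $\mathcal H_3$, are non-trivial, $d$-wise intersecting, maximal and pairwise non-isomorphic. In particular, $\mathcal H_3$ and $\mathcal J_3$ are not listed.*

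*Proof.* Let $\mathcal F$ be one of these families. Any $d$ members with no common point in $X$ include one from each of $\mathcal G_1,\dots,\mathcal G_t$. The remaining member meets their intersection, either by the definition of $\mathcal G_0$ or because it contains $C$. Since $|C|\ge2$, the family $\mathcal G_0$ has two disjoint members. As each point of $X$ is missed by some member, $\mathcal F$ is non-trivial.

*Maximality.* Let $\mathcal F'\supseteq\mathcal F$ be $d$-wise intersecting. By Lemma 7(a), $X$ is a kernel of $\mathcal F'$. We use primes for the associated families. Since $\mathcal I\subseteq\mathcal I'$, we have $\mathcal G_0'=\mathcal G_0$.

Every $S'\in\mathcal I'$ contains a member of $\mathcal M$. Otherwise, pick a point of $S\setminus S'$ for each of the at most four sets $S\in\mathcal M$, and extend these points to an $m$-subset of $Y\setminus S'$. This would be a member of $\mathcal G_0$ disjoint from $S'$.

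For $\mathcal H_l$, this gives $\mathcal G_i'=\mathcal G_i$ at once. For $\mathcal J_j$, it gives $\mathcal G_1'=\mathcal G_1$. If $A\in\mathcal G_i'$ with $i\ge2$, then intersecting $A$ with a member of $\mathcal G_1$ that misses $w$ shows that $A\supseteq M-w$. This holds for every $w\in W$, so $A=M$. For $\mathcal S_0,\dots,\mathcal S_3$, each of $E_1,E_2$ already contains every edge that meets all edges of the other. Thus $\mathcal F'=\mathcal F$ in every case.

*Non-isomorphism.* Call a $d$-set *full* if all its $k$-supersets are members. In $\mathcal H_2$, the full sets have no common point. In the other families $|C|\ge3$, and we claim that the full sets are exactly the sets $X+c$ with $c\in C$. These sets are clearly full. Conversely, a full set $E$ has $k$-supersets avoiding any prescribed $m+1$ points outside $E$. So $E$ misses at most one point of $X$. If it missed one, its two points in $Y$ would have to include $C$, which is impossible. Thus $E=X+c$, and $c$ lies in every member of $\mathcal M$.

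So $X$ and $C$ are determined by the family. The core of $\mathcal H_3$ has size $3$, and the table separates all the remaining pairs except $\mathcal S_2,\mathcal S_3$. For these, $(|\mathcal G_1|,|\mathcal G_2|)$ is $(4,2)$ and $(3,3)$, respectively. ∎

Put
$$\gamma=\binom{y+3}3,\qquad t_0=\frac{y(y-1)}{m(m-1)} .$$
Then $\binom{N-3}m=t_0g$. We claim that
$$|\mathcal H_3|=\binom Nm+(t-t_0)g,\qquad\gamma\le g,\qquad t_0\gamma\le\delta.\tag{8}$$
The first statement is immediate, and the second follows from $g=\binom{y+m-2}y$. For the third, note that $\delta\ge\binom{y-1}6$ and $m(m-1)\ge56$. So it suffices to show
$$7(y-2)(y-3)(y-4)(y-5)(y-6)\ge15\,y(y+1)(y+2)(y+3).$$
At $y=23$ the two sides are $17{,}093{,}160$ and $5{,}382{,}000$, and their ratio increases with $y$.

Every family in the table has a core of size at least $m-2$. Hence every entry in the last column is at most $t\gamma$.

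**Proof of Theorem 1.** Lemma 14 gives sharpness. For the remaining assertions, suppose that $\mathcal F$ is not listed, is not contained in a copy of $\mathcal J_3$, and has $|\mathcal F|>|\mathcal H_3|$. It suffices to show that $|\mathcal F|<|\mathcal J_3|$.

Proposition 11 and Lemma 7(c) give a kernel with $D=\binom xm$ and $y\le x<N-3$. By Lemmas 12 and 13, $D\ge D_3+\delta$. We claim that
$$|\mathcal F|\le\binom Nm-D_3-\delta+t\gamma.\tag{9}$$
If $x\le y+3$, this holds because $|\mathcal G_i|\le\binom{y+3}y=\gamma$ for all $i\in X$. If $x>y+3$, Lemma 6 gives $|\mathcal F|\le\max\{h(y+3),|\mathcal H_3|\}$. Then $|\mathcal F|\le h(y+3)$, and (9) follows from (6) and the second inequality in (7).

By (8) and (9),
$$|\mathcal F|\le\binom Nm-D_3+(t-t_0)\gamma .$$
If $t>t_0$, the right side is less than $|\mathcal H_3|$ by (8), a contradiction. So $t\le t_0$, and $|\mathcal F|\le\binom Nm-D_3<|\mathcal J_3|$. ∎

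**Proof of Corollary 3.** (a) The hypothesis gives $y-1\ge m\sqrt t+\frac73t$. Hence
$$y(y-1)\ge t\big(m^2+\tfrac73y\big).\tag{10}$$
In particular $t\le t_0$, so $t\gamma\le\delta$ by (8).

For integers $x$ with $y+3\le x<N-3$ we have $\binom{x+1}m\ge(1+\frac my)\binom xm$. There are $m-5$ such integers, so
$$\binom{N-3}m\ge\Big(1+\frac{m(m-5)}y\Big)\binom{y+3}m .$$
Using $\binom{N-3}m=t_0g$, the inequality $\frac{m-1}{m-5}\le\frac73$, and (10), we get
$$\binom{N-3}m-\binom{y+3}m\ \ge\ \frac{g\,y(y-1)}{\frac{m-1}{m-5}\,y+m(m-1)}\ \ge\ tg .$$
Thus $|\mathcal H_3|\le\binom Nm-\binom{y+3}m<|\mathcal J_3|$. By Theorem 1 and Lemma 14, it only remains to check the order of the chain.

Along the sequence $\mathcal H_{m+1},\mathcal H_m,\mathcal J_2,\mathcal H_{m-1},\mathcal J_3$, the value of $D$ increases by $b_1$, $b_1$, $b_2$ and $b_1-b_2$. By (6), each increase exceeds $\delta\ge t\gamma$. So the sizes strictly decrease.

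For $d=3$, the relations $|\mathcal J_2|>|\mathcal S_1|>|\mathcal S_0|>|\mathcal S_2|=|\mathcal S_3|$ can be read from the table. Finally, $|\mathcal S_2|>|\mathcal H_{m-1}|$ because $\binom{y-2}{m-4}\ge\binom{y-2}4>2\binom{y+2}2$ for $y\ge23$.

(b) Here $y<(m-1)\sqrt t$, so $t>t_0$. By (6) and (8), each family in the table has size at most
$$\binom Nm-b_0+t\gamma<\binom Nm+(t-t_0)\gamma\le|\mathcal H_3|. \qquad ∎$$

**Proof of Corollary 2.** The size threshold in Theorem ZF is $(m-\frac32)\lambda$.

First let $m\ge8$ and $n\ge4k$, so that $N\ge4m+3t$. Since $g\le\mu=\frac{m-1}{N-1}\lambda$,
$$|\mathcal H_3|\le3\lambda+tg\le\Big(3+\frac{m-1}3\Big)\lambda\le\Big(m-\frac32\Big)\lambda .$$
In $\mathcal J_3$, each member of $\mathcal G_0$ meets the core or contains two points of $W$. Hence
$$|\mathcal G_0|\le\lambda+(m-3)e+3\mu\le(m-2)\lambda.$$
Also $3y+t\le4(N-1)\le\lambda/2$. So $|\mathcal J_3|\le(m-\frac32)\lambda$, and Theorem 1 gives the result.

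Now let $m\ge3$ and $n\ge2dm^4$, and let $\mathcal F$ be non-trivial, $d$-wise intersecting and not listed. We use a standard covering argument, as in [CLW]. If $\mathcal F$ is $d$-intersecting, then $|\mathcal F|\le\lambda$ by (T1), and we are done.

Otherwise some $X=F_1\cap F_2$ with $F_1,F_2\in\mathcal F$ is a kernel, say $X=[t]$. Fix $A\in\mathcal G_1$. A member containing $X$ meets $A$. A member missing a point of $X$ meets both $F_1\setminus X$ and $F_2\setminus X$. So there is a collection of at most $m+1+tm^2\le dm^2$ sets of size $d$ such that every member contains one of them.

Call a $d$-set $E$ *popular* if its degree exceeds $(m+1)\mu$. Every member $F$ misses at most one point of a popular set $E$. Indeed, suppose $|E\cap F|=t-i$ with $i\ge1$. Then every member containing $E$ contains at least $i$ of the $m+i$ points of $F\setminus E$. It therefore meets any fixed $m+1$ of them, and $E$ has degree at most $(m+1)\mu$.

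It follows that distinct popular sets $E,E'$ meet in $t$ points. Otherwise every member containing $E$ would contain one of two fixed points of $E'\setminus E$, and $E$ would have degree at most $2\mu$.

Suppose there are at least $m-1$ popular sets. If they share a $t$-set, that set is a kernel whose core has at least $m-1$ points, contrary to Lemma 12. If not, at least three of them lie in a $(d+1)$-set $Z$. Every pair in $Z$ is contained in one of these three, so no member misses two points of $Z$. Then $\mathcal F$ lies in a copy of $\mathcal H_2$, again a contradiction.

So there are at most $m-2$ popular sets, and
$$|\mathcal F|\le(m-2)\lambda+dm^2(m+1)\mu=\Big(m-2+\frac{dm^2(m^2-1)}{n-d}\Big)\lambda\le\Big(m-\frac32\Big)\lambda .$$
The last assertion of the corollary follows because $2m^4\le4802$ for $m\le7$. ∎

## References

[AK] R. Ahlswede and L. H. Khachatrian, The complete nontrivial-intersection theorem for systems of finite sets, *J. Combin. Theory Ser. A* 76 (1996), 121–138.

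[BL] J. Balogh and W. Linz, Short proofs of three results about intersecting systems, arXiv:2104.00778.

[CLW] M. Cao, B. Lv and K. Wang, The structure of large non-trivial $t$-intersecting families of finite sets, *European J. Combin.* 97 (2021), 103373.

[EKR] P. Erdős, C. Ko and R. Rado, Intersection theorems for systems of finite sets, *Quart. J. Math. Oxford* 12 (1961), 313–320.

[F1] P. Frankl, Erdős–Ko–Rado theorem with conditions on the maximal degree, *J. Combin. Theory Ser. A* 46 (1987), 252–263.

[F2] P. Frankl, The shifting technique in extremal set theory, *Surveys in Combinatorics 1987*, London Math. Soc. Lecture Note Ser. 123, 81–110.

[FW] P. Frankl and J. Wang, Non-trivial $r$-wise intersecting families, *Acta Math. Hungar.* 169 (2023).

[HM] A. J. W. Hilton and E. C. Milner, Some intersection theorems for systems of finite sets, *Quart. J. Math. Oxford* 18 (1967), 369–384.

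[KZ] A. Kupavskii and D. Zakharov, Regular bipartite graphs and intersecting families, *J. Combin. Theory Ser. A* 155 (2018), 180–189.

[L] L. Lovász, *Combinatorial Problems and Exercises*, North-Holland, 1979, Problem 13.31.

[OV] J. O'Neill and J. Verstraëte, Non-trivial $d$-wise intersecting families, *J. Combin. Theory Ser. A* 178 (2021), 105369.

[T] N. Tokushige, Non-trivial 3-wise intersecting uniform families, arXiv:2210.15361.

[W] R. M. Wilson, The exact bound in the Erdős–Ko–Rado theorem, *Combinatorica* 4 (1984), 247–257.

[WL1] J. Wen and B. Lv, A unified approach to cross-intersection problems with applications to Hilton–Milner type theorems and stability, arXiv:2607.03315.

[WL2] J. Wen and B. Lv, Structure of large $t$-intersecting families I: Stability for the Hilton–Milner–Frankl theorem, arXiv:2608.14197.

[ZF] M. Zhang and T. Feng, The structure of maximal non-trivial $d$-wise intersecting uniform families with large sizes, arXiv:2207.01049.

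[ZW] H. Zhang and B. Wu, On a conjecture of Tokushige for cross-$t$-intersecting families, arXiv:2410.22792.
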